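\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Wang's theorem on spreading speeds and traveling waves for non-cooperative reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H. Wang showed that a reaction-diffusion system lying between two suitable cooperative systems spreads at the speed of its linearization, and that this is also its slowest wave speed. His proof rests on the spreading theory of Lui and of Weinberger, Lewis and Li. We give a short proof that does not use that theory. The main step is a lower solution consisting of a moving Gaussian times a slowly varying positive vector. It requires neither irreducibility nor any block structure of the linearization. The waves are then obtained from one fixed point argument and a limit.
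\end{abstract}

\section{Introduction}\label{intro}

The equation $w_t=w_{xx}+w(1-w)$ of Fisher \cite{Fisher} and Kolmogorov, Petrovsky and Piskunov \cite{KPP} has fronts of every speed $c\ge2$, and localized populations governed by it spread at speed $2$ \cite{AW}. For cooperative systems, spreading speeds were obtained by Lui \cite{Lui} and by Weinberger, Lewis and Li \cite{WLL} through order-preserving recursions, and were identified with slowest wave speeds in \cite{LWL}.

Thieme \cite{Thieme} treated a non-monotone equation by enclosing it between two monotone ones, and Weinberger, Kawasaki and Shigesada \cite{WKS} did the same for a model of ungulates and grass. Wang \cite[Theorem 2.1]{Wang} proved a general theorem of this kind. He takes the spreading result for the two enclosing systems from \cite{WLL}. He then constructs waves in two stages, by monotone iteration and by Schauder's theorem, after verifying a pair of nonsmooth upper and lower solutions. As he points out, lemmas of Ma \cite{Ma1} shorten this verification. Later treatments of non-cooperative systems by Girardin \cite{Girardin} and by Griette and Matano \cite{GM} involve principal eigenvalues on large intervals. They assume an irreducible linearization, which excludes the model of \cite{WKS}.

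In this paper we prove Wang's theorem directly. Beyond elementary analysis we use only Duhamel's formula for the heat equation and the Schauder--Tychonoff theorem. The main simplification is in the lower bound for the spreading speed. Lower solutions for this purpose are usually given compact support, which for systems takes some spectral theory. Gaussian decay is enough, however, because diffusion eventually lifts the solution above a small multiple of any given Gaussian, and a Gaussian lower solution can be verified by differentiating twice.

The ingredients have precedents. Finkelshtein and Tkachov \cite{FT} let the solution of a scalar nonlocal equation overtake a Gaussian lower solution, and then apply the recursion theory to get the hair-trigger effect. Letting a positive vector follow the logarithmic slope of the profile is the WKB idea, used for systems by Barles, Evans and Souganidis \cite{BES}. We have not seen the two combined into a lower solution that gives the sharp speed.

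We now fix notation. Inequalities, infima and limits of vectors are taken componentwise, $u\gg v$ means $u_i>v_i$ for every $i$, and $u\wedge v$ is the componentwise minimum. We put $|u|=\max_i|u_i|$, $\one=(1,\dots,1)$, $[0,r]=\{u\in\R^N:0\le u\le r\}$ and $\cC_r=C(\R,[0,r])$. A map $F$ is \emph{cooperative} if $F_i$ is nondecreasing in $u_j$ whenever $j\ne i$. If $F$ is cooperative and Lipschitz on $[0,r]$, then $u\mapsto\beta u+F(u)$ is order-preserving there for all large $\beta$.

The system under study is
\begin{equation}\label{eq}
u_t=Du_{xx}+f(u),\quad x\in\R,\ t>0,\qquad u(x,0)=u_0(x),
\end{equation}
where $D=\operatorname{diag}(d_1,\dots,d_N)$ and $d_i>0$. Let $d=\max_id_i$. Solutions take values in $[0,k^+]$, the domain of $f$, and are continuous for $t\ge0$ and classical for $t>0$. A traveling wave is a solution $u(x+ct)$. Its profile $u\in\cC_{k^+}$ solves
\begin{equation}\label{wave}
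Du''-cu'+f(u)=0\quad\text{on }\R .
\end{equation}
We list the parts of the hypotheses of \cite{Wang} that we need; see also Remarks \ref{unused} and \ref{reading}.

\begin{enumerate}
\item[(H1)]
\begin{enumerate}
\item[i.] $0\ll k^-\le k\le k^+$, the map $f:[0,k^+]\to\R^N$ is Lipschitz, and $\cC_{k^+}$ is invariant for \eqref{eq}.
\item[ii.] There are cooperative, locally Lipschitz maps $f^-$ on $[0,k^+]$ and $f^+$ on $[0,\infty)^N$ with $f^-\le f\le f^+$ on $[0,k^+]$.
\item[iii.] $f(k)=f^\pm(k^\pm)=0$, and $k^-$ is the only zero $z$ of $f^-$ with $0\ll z\le k^-$.
\item[iv.] $f^\pm(u)=Au+O(|u|^2)$ as $u\to0$, where $A=(a_{ij})=f'(0)$.
\end{enumerate}
\item[(H2)] For each $\lambda>0$ the matrix $A_\lambda=\lambda^2D+A$ has an eigenvector $\nu_\lambda=(\nu_\lambda^i)\gg0$. Its eigenvalue $\Psi(\lambda)$ satisfies
\[
c^*:=\inf_{\lambda>0}\frac{\Psi(\lambda)}{\lambda}>0 .
\]
\item[(H3)] $f^+(\alpha\nu_\lambda)\le\alpha A\nu_\lambda$ for all $\alpha,\lambda>0$.
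\end{enumerate}

We write $A_\lambda=\lambda^2D+A$ for $\lambda\le0$ as well. By (H1), $a_{ij}\ge0$ for $i\neq j$, and there is $C_0>0$ such that
\begin{equation}\label{quad}
f(u)\ge f^-(u)\ge Au-C_0|u|^2\one,\qquad u\in[0,k^+].
\end{equation}
The next lemma defines the decay rate of the waves. The convexity in it is known \cite{Cohen}; we use the geometric mean argument associated with Kingman's theorem \cite{Kingman}.

\begin{Lemma}\label{root}
For $c>c^*$ the equation $\Psi(\lambda)=c\lambda$ has a least positive root $\Lambda_c$, and $\Psi(\mu)<c\mu$ for some $\mu\in(\Lambda_c,2\Lambda_c)$.
\end{Lemma}

\begin{proof}
If $\zeta\gg0$ and $A_\lambda\zeta\le s\zeta$, then $\Psi(\lambda)\le s$. Indeed, scale $\zeta$ so that $\zeta\ge\nu_\lambda$ with equality in some coordinate $i$. Then $\Psi(\lambda)\zeta_i=(A_\lambda\nu_\lambda)_i\le(A_\lambda\zeta)_i\le s\zeta_i$.

Let $a,b>0$, $0<\theta<1$, $\lambda=\theta a+(1-\theta)b$ and $\zeta_i=(\nu_a^i)^\theta(\nu_b^i)^{1-\theta}$. By the inequality of arithmetic and geometric means,
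\[
d_i\lambda^2+a_{ii}+\sum_{j\ne i}a_{ij}\frac{\zeta_j}{\zeta_i}\le\theta\Psi(a)+(1-\theta)\Psi(b)
\]
for each $i$, so $\Psi$ is convex. Next, $A_\lambda\nu_a\le(\Psi(a)+d\lambda^2)\nu_a$ for all $a,\lambda>0$, so $\Psi(a)\ge c^*\lambda-d\lambda^2$. Taking $\lambda=c^*/(2d)$ gives $\inf\Psi>0$. Thus $\Psi(\lambda)-c\lambda$ is convex, positive near $0$ and negative somewhere. It therefore has a first zero and is negative immediately to the right of it.
\end{proof}

\section{Main Results}\label{results}

\begin{Theorem}[Wang \cite{Wang}]\label{main}
Under (H1)--(H3) the following hold.
\begin{enumerate}
\item[(i)] If $u_0\in\cC_{k^+}$ has compact support and $c>c^*$, the solution of \eqref{eq} satisfies
\[
\lim_{t\to\infty}\sup_{|x|\ge ct}u(x,t)=0 .
\]
\item[(ii)] If no component of $u_0\in\cC_{k^+}$ vanishes identically and $0<c<c^*$, then
\[
k^-\le\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t)\le k^+ .
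\]
\item[(iii)] For every $c>c^*$ there is a traveling wave with $0\ll u\le k^+$,
\begin{equation}\label{back}
k^-\le\liminf_{\xi\to\infty}u(\xi)\le\limsup_{\xi\to\infty}u(\xi)\le k^+ ,
\end{equation}
and $u(\xi)e^{-\Lambda_c\xi}\to\nu_{\Lambda_c}$ as $\xi\to-\infty$. If $f$ is cooperative on $[0,k]$, the wave can be taken nondecreasing.
\item[(iv)] For $c=c^*$ there is a nonconstant traveling wave with $0\ll u\le k^+$ that satisfies \eqref{back}.
\item[(v)] For $0<c<c^*$ no traveling wave has both $u(-\infty)=0$ and $\liminf_{\xi\to\infty}u(\xi)\gg0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{unused}
The statement is slightly stronger than the one in \cite{Wang}. There $u_0\in\cC_k$, part (ii) requires $u_0\ge\omega\gg0$ on an interval of a sufficient length $2R_\omega$, and the wave in (iv) is only nonnegative. The block structure of $A_\lambda$ and the continuity of $\nu_\lambda$ are assumed there and are not needed here. The piecewise $C^2$ regularity assumed there enters only through the Lipschitz bounds and (H1)iv.
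\end{Remark}

\begin{Remark}\label{reading}
Our wording of the hypotheses makes three conventions of \cite{Wang} explicit.
\begin{enumerate}
\item[(a)] The origin is linearly unstable, that is, $c^*>0$. This is stated in \cite[Lemma 1.1]{Wang} and used throughout that paper.
\item[(b)] The map $f^-$ is cooperative on its whole domain $[0,k^+]$. The comparison arguments of \cite{Wang} use this, although the sign condition is displayed there only on $[0,k^-]$.
\item[(c)] Since (H3) concerns every $\alpha>0$, the cooperative map $f^+$ is defined on the orthant. For $f^+$ given only on $[0,k^+]$, \cite[Remark 2.5]{Wang} assumes instead that $f^+(k^+\wedge\alpha\nu_\lambda)\le\alpha A\nu_\lambda$. This is our (H3) for the Lipschitz cooperative extension $f^+(k^+\wedge u)$, so both versions are covered.
\end{enumerate}
The theorem is false if any of these conventions is dropped.
\end{Remark}

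Parts (i) and (ii) are proved in Section \ref{spreading} and parts (iii)--(v) in Section \ref{waves}. Section \ref{examples}, which is not needed for the proof, gives the counterexamples for Remark \ref{reading}.

\section{The Spreading Speed}\label{spreading}

\subsection{Comparison Principle}

The following lemma is classical. We include the proof because one of the functions will be unbounded.

\begin{Lemma}\label{comparison}
Let $F$ be $f^-$ or $f^+$. Let $v,u$ be continuous on $\R\times[0,\infty)$ and $C^{2,1}$ for $t>0$, with $v$ valued in $[0,k^+]$ and $u$ in the domain of $F$. If
\[
v_t-Dv_{xx}-F(v)\le0\le u_t-Du_{xx}-F(u)
\]
and $v\le u$ at $t=0$, then $v\le u$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $F$ on $[0,k^+]$, and let $h=\sigma e^{(d+L+1)t}\cosh x$ with $\sigma>0$. It suffices to show $v-u\ll h\one$. If this fails, then, because $v-u\le k^+$, there is a first time $t>0$ at which $v_i-u_i=h$ for some $i$ and $x$. At that point $(u\wedge v)_i=u_i$ and $|v-u\wedge v|\le h$, so
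\[
(L+1)h\le(\partial_t-d_i\partial_x^2)(v_i-u_i)\le F_i(v)-F_i(u)\le F_i(v)-F_i(u\wedge v)\le Lh ,
\]
a contradiction.
\end{proof}

\subsection{A Gaussian lower solution}

For $|s|<c^*$ and $\lambda\ne0$, the exponential $\nu_{|\lambda|}e^{\lambda(x+st)}$ is a strict lower solution of the linearized system. The Gaussian $e^{-\eps\xi^2/2}$ has the slowly varying logarithmic slope $\lambda=-\eps\xi$. We multiply it by a vector suited to that slope.

\begin{Lemma}\label{gauss}
Let $0<c_0<c^*$. There are $\eps>0$ and a smooth bounded map $p:\R\to(0,\infty)^N$ such that, for all sufficiently small $\eta>0$, the function
\[
w(\xi)=\eta\,p(-\eps\xi)\,e^{-\eps\xi^2/2}
\]
satisfies $w\le k^-$, $f^-(w(0))\ge0$ and
\begin{equation}\label{lower}
Dw''-sw'+f^-(w)\ge0\quad\text{on }\R,\qquad\text{for every }s\in[-c_0,c_0].
\end{equation}
\end{Lemma}

\begin{proof}
For $\zeta\gg0$ consider the open set $O(\zeta)=\{\lambda\in\R:A_\lambda\zeta\gg c_0|\lambda|\zeta\}$. For $\lambda>0$ the set $O(\nu_\lambda)$ contains $\pm\lambda$. When $\lambda$ is small it also contains $0$, since $A\nu_\lambda\ge(c^*\lambda-d\lambda^2)\nu_\lambda$. The set $O(\one)$ contains all $\lambda$ with $|\lambda|$ large. So $\R$ is covered by finitely many sets $O(\zeta^0),\dots,O(\zeta^m)$, with $\zeta^0=\one$.

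Take a smooth partition of unity $\chi_0,\dots,\chi_m$ subordinate to this cover, with $\chi_1,\dots,\chi_m$ compactly supported, and put $p=\sum_j\chi_j\zeta^j$. Then $p\gg0$, and $p=\one$ outside a compact set. Each component of $(A_\lambda-c_0|\lambda|I)p(\lambda)$ is continuous and positive, and tends to infinity with $|\lambda|$. Hence there is $\delta>0$ such that
\begin{equation}\label{field}
(A_\lambda-s\lambda I)\,p(\lambda)\ge2\delta\one,\qquad\lambda\in\R,\ |s|\le c_0 .
\end{equation}
Write $\lambda=-\eps\xi$ and evaluate $p,p',p''$ at $\lambda$. Differentiation gives
\[
Dw''-sw'+Aw=\eta e^{-\eps\xi^2/2}\Big[(A_\lambda-s\lambda I)p+\eps\big(sp'-Dp-2\lambda Dp'+\eps Dp''\big)\Big].
\]
The functions $p$, $p'$, $\lambda p'$ and $p''$ are bounded. So we can fix $\eps>0$, independent of $s$ and $\eta$, for which the square bracket is at least $\delta\one$. For small $\eta$ we have $w\le k^-$ and $C_0|w|^2\le\delta\eta e^{-\eps\xi^2/2}$, and then \eqref{quad} gives \eqref{lower}. Finally, \eqref{field} at $\lambda=0$ and \eqref{quad} give $f^-(w(0))\ge\delta\eta\one$.
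\end{proof}

\subsection{Proof of Parts (i) and (ii) of Theorem \ref{main}}\label{proofspread}

\emph{Part (i).} Choose $\lambda>0$ with $\Psi(\lambda)<c\lambda$, and then $\alpha$ with $u_0(x)\le\alpha\nu_\lambda e^{-\lambda|x|}$. By (H3), both functions $\bar u=\alpha\nu_\lambda e^{\pm\lambda x+\Psi(\lambda)t}$ satisfy $\bar u_t-D\bar u_{xx}=A\bar u\ge f^+(\bar u)$. Since $f\le f^+$, Lemma \ref{comparison} gives $u\le\alpha\nu_\lambda e^{-\lambda|x|+\Psi(\lambda)t}$. The right side tends to $0$ uniformly on $|x|\ge ct$.

\medskip
\emph{Part (ii).} The upper bound holds because $u\le k^+$. Fix $c_0\in(0,c^*)$. It suffices to prove the lower bound for $c<c_0$. Put
\begin{equation}\label{H}
H(u)=\beta u+f(u),\qquad H^\pm(u)=\beta u+f^\pm(u),
\end{equation}
with $\beta>0$ so large that $H^-$ is order-preserving on $[0,k^+]$. Then $H\ge H^-\ge0$. Duhamel's formula for bounded solutions reads
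\begin{equation}\label{duhamel}
u_i(x,t)=\int_\R\Gamma_i(x-y,t)u_i(y,0)\,dy+\int_0^t\!\!\int_\R\Gamma_i(y,\tau)H_i\big(u(x-y,t-\tau)\big)\,dy\,d\tau ,
\end{equation}
where $\Gamma_i(y,\tau)=(4\pi d_i\tau)^{-1/2}e^{-\beta\tau-y^2/(4d_i\tau)}$ has integral $1/\beta$ over $\R\times(0,\infty)$. Dropping the second term and using $(x-y)^2\le2x^2+2y^2$, we get
\begin{equation}\label{tail}
u_i(x,t)\ge\kappa_i(t)\,e^{-x^2/(2d_it)}\qquad\text{with }\kappa_i(t)>0\text{ for every }t>0 .
\end{equation}

Take $\eps$ and $w$ from Lemma \ref{gauss}, and let $T=1/(\eps\min_id_i)$. By \eqref{tail}, $u(x,T)\ge w(x)$ on $\R$ if $\eta$ is small. By \eqref{lower} and Lemma \ref{comparison} with $F=f^-$, we have $u(x,T+t)\ge w(x+st)$ for all $|s|\le c_0$. The choice $s=-x/t$ gives
\begin{equation}\label{cone}
u(x,T+t)\ge w(0)\gg0,\qquad|x|\le c_0t .
\end{equation}

It remains to raise $w(0)$ to $k^-$, for which we use a standard iteration (compare \cite{Thieme,TZ}). Let $z^0=w(0)$ and $z^{n+1}=H^-(z^n)/\beta$. We have $z^0\le z^1$, $z^0\le k^-$ and $H^-(k^-)=\beta k^-$. So $z^n$ increases to a zero $z$ of $f^-$ with $0\ll z\le k^-$, and $z=k^-$ by (H1)iii. We show by induction that
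\begin{equation}\label{induction}
\liminf_{t\to\infty}\inf_{|x|\le ct}u(x,t)\ge z^n\qquad\text{for every }c\in(0,c_0).
\end{equation}
For $n=0$ this follows from \eqref{cone}. Assume it for $n$. Let $0<c<c'<c_0$, $t_m\to\infty$ and $|x_m|\le ct_m$. For fixed $(y,\tau)$ we have $|x_m-y|\le c'(t_m-\tau)$ when $m$ is large. As $H\geq H^-$ and $H^-$ is continuous and order-preserving, it follows that
\[
\liminf_{m\to\infty}H\big(u(x_m-y,t_m-\tau)\big)\ge H^-(z^n)=\beta z^{n+1}.
\]
Fatou's lemma in \eqref{duhamel} gives $\liminf_mu(x_m,t_m)\ge z^{n+1}$. This proves \eqref{induction} for $n+1$. Letting $n\to\infty$ completes the proof. \qed

\section{The characterization of $c^*$ as the slowest wave speed}\label{waves}

Part (ii) controls the limits of any profile, so we need no barrier to hold the waves up at $+\infty$.

\begin{Lemma}\label{profile}
Let $c>0$, and let $u\in\cC_{k^+}$ be a solution of \eqref{wave} with no identically vanishing component. Then $u\gg0$ and \eqref{back} holds. If $c<c^*$, then also $\liminf_{\xi\to-\infty}u(\xi)\ge k^-$.
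\end{Lemma}

\begin{proof}
Consider the solution $u(x+ct)$ of \eqref{eq}. It is positive by \eqref{tail}. Part (ii) at $x=0$ gives \eqref{back}. If $c<c'<c^*$, part (ii) at $x=-c't$ gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main} (iii)}

We use the integral operator of Wu and Zou \cite{WZ} and Ma \cite{Ma1,Ma2}, and exponential bounds going back to Diekmann \cite{Diekmann} and, for systems, Weng and Zhao \cite{WengZhao}. These are also the tools of \cite{Wang}. We keep the four smooth bounds separate instead of gluing them, and apply the fixed point theorem directly to $f$.

Fix $c>c^*$, take $\Lambda=\Lambda_c$ and $\mu$ from Lemma \ref{root}, and choose $\alpha_0$ with $\alpha_0\nu_\Lambda\ge k^+$. In \eqref{H} take $\beta>d\mu^2$ so large that $B=\beta I+A$ has nonnegative entries, $H^-$ is order-preserving on $[0,k^+]$, and $H^+$ is order-preserving on $[0,\alpha_0\nu_\Lambda]$. If $f$ is cooperative on $[0,k]$, we also require $H$ to be order-preserving there.

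Put $\cL u=-Du''+cu'+\beta u$ and $e_\lambda(\xi)=\nu_\lambda e^{\lambda\xi}$. Then \eqref{wave} reads $\cL u=H(u)$, and
\begin{equation}\label{Le}
\cL e_\Lambda=Be_\Lambda,\qquad\cL e_\mu=Be_\mu+\gamma e_\mu,\qquad\text{where }\gamma=c\mu-\Psi(\mu)>0 .
\end{equation}
The roots $\lambda_i^\pm$ of $d_i\lambda^2-c\lambda-\beta$ satisfy $\lambda_i^-<0<\mu<\lambda_i^+$. The Green function of the $i$th component of $\cL$ is
\[
G_i(\xi)=\frac{\min\{e^{\lambda_i^-\xi},e^{\lambda_i^+\xi}\}}{d_i(\lambda_i^+-\lambda_i^-)}>0,
\qquad\int_\R G_i(\xi)e^{-\lambda\xi}\,d\xi=\frac1{\beta+c\lambda-d_i\lambda^2}\quad(0\le\lambda\le\mu).
\]
Write $G*h=(G_i*h_i)$. For bounded continuous $h$, this is a $C^2$ solution of $\cL u=h$ whose derivative is bounded by a constant times $\sup|h|$. The displayed integral shows that $G*\cL\phi=\phi$ whenever $\phi$ is a linear combination of constant vectors, $e_\Lambda$ and $e_\mu$. Define
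\[
\cT u=G*H(u),\qquad\cA=\{u\in\cC_{k^+}:\ e_\Lambda-qe_\mu\le u\le e_\Lambda\}.
\]

\begin{Lemma}\label{invariant}
If $q$ is large, then $k\wedge e_\Lambda\in\cA$ and $\cT(\cA)\subseteq\cA$.
\end{Lemma}

\begin{proof}
We have $e_\Lambda\le k$ on some half-line $\xi\le\xi_0$, and $e_\Lambda\le qe_\mu$ on $\xi\ge\xi_0$ for large $q$. This gives the first claim. The second follows by convolving with $G$, once we show that every $u\in\cA$ satisfies
\[
0\le H(u)\le\cL k^+,\qquad\cL(e_\Lambda-qe_\mu)\le H(u)\le\cL e_\Lambda .
\]
First, $0\le H^-(u)\le H(u)\le H^+(k^+)=\beta k^+=\cL k^+$. Next, with $\alpha=\min\{\alpha_0,e^{\Lambda\xi}\}$ we have $u(\xi)\le\alpha\nu_\Lambda$, so (H3) and \eqref{Le} give
\[
H(u(\xi))\le H^+(\alpha\nu_\Lambda)\le\alpha B\nu_\Lambda\le\cL e_\Lambda(\xi).
\]
Finally, $|u|^2\le|k^+|^{2-\mu/\Lambda}|e_\Lambda|^{\mu/\Lambda}$, so $C_0|u|^2\one\le Me_\mu$ with $M$ independent of $u$ and $q$. If $q\gamma\ge M$, then \eqref{quad} and \eqref{Le} give
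\[
H(u)\ge Bu-Me_\mu\ge B(e_\Lambda-qe_\mu)-q\gamma e_\mu=\cL(e_\Lambda-qe_\mu).\qedhere
\]
\end{proof}

The Schauder--Tychonoff theorem states that a continuous map of a nonempty closed convex subset of a Fr\'echet space into a compact subset of that set has a fixed point. The set $\cA$ is closed and convex in $C(\R,\R^N)$, with the topology of locally uniform convergence. The map $\cT$ is continuous on $\cA$ by dominated convergence. Its image is uniformly bounded and uniformly Lipschitz, hence relatively compact. So $\cT$ has a fixed point $u\in\cA$, and $u$ solves \eqref{wave}. The bounds defining $\cA$ give $u(\xi)e^{-\Lambda\xi}\to\nu_\Lambda$ as $\xi\to-\infty$. Lemma \ref{profile} then gives $u\gg0$ and \eqref{back}.

If $f$ is cooperative on $[0,k]$, apply the same argument to the set of nondecreasing members of $\cA\cap\cC_k$. This set is closed and convex and contains $k\wedge e_\Lambda$. It is preserved by $\cT$ because $H$ is order-preserving on $[0,k]$ and $H(k)=\beta k$. \qed

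\subsection{Proof of Theorem \ref{main} (iv)}

As in \cite{BC,Wang}, we let the speed decrease to $c^*$. Take waves $u^n$ from (iii) with speeds $c_n\downarrow c^*$, and put $\rho(z)=\min_iz_i/k_i^-$. The function $\rho(u^n(\xi))$ tends to $0$ at $-\infty$ and has lower limit at least $1$ at $+\infty$. After a translation we may therefore assume $\rho(u^n(0))=1/2$.

Every profile with speed $c>0$ satisfies
\begin{equation}\label{slope}
d_iu_i'(\xi)=\int_\xi^\infty e^{c(\xi-y)/d_i}f_i(u(y))\,dy .
\end{equation}
To see this, integrate $(d_ie^{-cy/d_i}u_i')'=-e^{-cy/d_i}f_i(u)$ up to points $y_m\to\infty$ along which $u_i'$ is bounded. Such points exist because $u_i$ is bounded.

Hence $|(u^n)'|\le\max|f|/c^*$, and by \eqref{wave} the second derivatives are uniformly bounded too. By the Arzel\`a--Ascoli theorem a subsequence converges in $C^1_{\rm loc}$, and so by \eqref{wave} in $C^2_{\rm loc}$. The limit $u\in\cC_{k^+}$ solves \eqref{wave} with $c=c^*$, and $\rho(u(0))=1/2$. In particular $u(0)\gg0$, so Lemma \ref{profile} gives $u\gg0$ and \eqref{back}. Since $\liminf_{\xi\to\infty}\rho(u(\xi))\ge1$, the profile is not constant. \qed

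\subsection{Proof of Theorem \ref{main} (v)}

If $0<c<c^*$ and $\liminf_{\xi\to\infty}u(\xi)\gg0$, Lemma \ref{profile} gives $\liminf_{\xi\to-\infty}u(\xi)\ge k^-$. So $u(-\infty)=0$ is impossible. \qed

\section{Examples}\label{examples}

In the ungulate--grass model of \cite[Section 5]{Wang}, $c^*$ is positive and both $f^\pm$ are cooperative on the whole quadrant, so the conventions of Remark \ref{reading} hold. We now show that each convention is needed. In all three examples $D=I$.

\begin{Example}[Without (a)]
Let $N=1$, $f=f^\pm=-u^2(1-u)^2$ and $k=k^\pm=1$. Then $\Psi(\lambda)=\lambda^2$ is positive for every $\lambda>0$, but $c^*=0$. By \eqref{slope} every profile with $c>0$ is nonincreasing, so (iii) fails.
\end{Example}

\begin{Example}[Without (b)]
Let $g(s)=s(1-s)$, $b(s)=g(s)(1-s/2)$ and
\[
f=\big(g(u_1),\,g(u_1)-b(u_2)\big),\quad f^+=\big(g(u_1),\,g(u_1\wedge\tfrac12)-b(u_2)\big),\quad f^-=f-(9u_1^2,0).
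\]
Take $k=(1,1)$, $k^+=(1,s^+)$ and $k^-=(1/10,s^-)$, where $s^+>2$ and $s^-<1/2$ are the least positive roots of $b=1/4$ and $b=9/100$. Here $\Psi(\lambda)=\lambda^2+1$ and $\nu_\lambda=(2,1)$. Condition (H3) reduces to $g(2\alpha\wedge\frac12)-b(\alpha)\le\alpha$. For $\alpha\le1/4$ the left side is $\alpha-\frac52\alpha^2-\frac12\alpha^3$. For $\alpha\ge1/4$ use $b\ge0$ on $[0,1]$ and $b\ge-1/4$ on $[1,\infty)$. The map $f^-$ is cooperative on $[0,k^-]$ but not on $[0,k^+]$. The solution with $u_0\equiv(1,1/2)$ tends to $(1,0)$, so (ii) fails.
\end{Example}

\begin{Example}[Without (c)]
Let $k=k^\pm=(2,1)$ and $f=f^\pm=(h(u_1),\,u_1(1-u_2))$ on $[0,k]$. Here $h$ is smooth and positive on $(0,2)$, with $h(s)=s$ on $[0,1]$, $h(2)=0$ and $\int_0^2h>18$. Then $\nu_\lambda=(1,1)$, $c^*=2$, and the inequality in (H3) holds as long as $\alpha\nu_\lambda\in[0,k]$. Let $v$ be the first component of a nondecreasing wave as in (iii). By \eqref{slope}, $v'(\pm\infty)=0$. Since $(v'-cv)'=-h(v)\le0$, we have $0\le v'\le cv$, and therefore
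\[
\int_0^2h=c\int_\R(v')^2\le c^2\int_\R vv'=2c^2 .
\]
So (iii) fails for $2<c\le3$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978) 33--76.

\bibitem{BES} G. Barles, L. C. Evans, P. E. Souganidis, Wavefront propagation for reaction-diffusion systems of PDE, Duke Math. J. 61 (1990) 835--858.

\bibitem{BC} K. J. Brown, J. Carr, Deterministic epidemic waves of critical velocity, Math. Proc. Cambridge Philos. Soc. 81 (1977) 431--433.

\bibitem{Cohen} J. E. Cohen, Convexity of the dominant eigenvalue of an essentially nonnegative matrix, Proc. Amer. Math. Soc. 81 (1981) 657--658.

\bibitem{Diekmann} O. Diekmann, Thresholds and travelling waves for the geographical spread of infection, J. Math. Biol. 6 (1978) 109--130.

\bibitem{FT} D. Finkelshtein, P. Tkachov, The hair-trigger effect for a class of nonlocal nonlinear equations, Nonlinearity 31 (2018) 2442--2479; arXiv:1702.08076.

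\bibitem{Fisher} R. A. Fisher, The wave of advance of advantageous genes, Ann. Eugenics 7 (1937) 355--369.

\bibitem{Girardin} L. Girardin, Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior, Nonlinearity 31 (2018) 108--164; arXiv:1612.05774.

\bibitem{GM} Q. Griette, H. Matano, Propagation dynamics of solutions to spatially periodic reaction-diffusion systems with hybrid nonlinearity, arXiv:2108.10862.

\bibitem{Kingman} J. F. C. Kingman, A convexity property of positive matrices, Quart. J. Math. 12 (1961) 283--284.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky, N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, Bull. Univ. \'Etat Moscou A 1 (1937) 1--25.

\bibitem{LWL} B. Li, H. F. Weinberger, M. A. Lewis, Spreading speeds as slowest wave speeds for cooperative systems, Math. Biosci. 196 (2005) 82--98.

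\bibitem{Lui} R. Lui, Biological growth and spread modeled by systems of recursions. I. Mathematical theory, Math. Biosci. 93 (1989) 269--295.

\bibitem{Ma1} S. Ma, Traveling wavefronts for delayed reaction-diffusion systems via a fixed point theorem, J. Differential Equations 171 (2001) 294--314.

\bibitem{Ma2} S. Ma, Traveling waves for non-local delayed diffusion equations via auxiliary equations, J. Differential Equations 237 (2007) 259--277.

\bibitem{Thieme} H. R. Thieme, Density-dependent regulation of spatially distributed populations and their asymptotic speed of spread, J. Math. Biol. 8 (1979) 173--187.

\bibitem{TZ} H. R. Thieme, X.-Q. Zhao, Asymptotic speeds of spread and traveling waves for integral equations and delayed reaction-diffusion models, J. Differential Equations 195 (2003) 430--470.

\bibitem{Wang} H. Wang, Spreading speeds and traveling waves for non-cooperative reaction-diffusion systems, J. Nonlinear Sci. 21 (2011) 747--783. Numbering refers to arXiv:1007.0950.

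\bibitem{WKS} H. F. Weinberger, K. Kawasaki, N. Shigesada, Spreading speeds for a partially cooperative 2-species reaction-diffusion model, Discrete Contin. Dyn. Syst. 23 (2009) 1087--1098.

\bibitem{WLL} H. F. Weinberger, M. A. Lewis, B. Li, Analysis of linear determinacy for spread in cooperative models, J. Math. Biol. 45 (2002) 183--218.

\bibitem{WengZhao} P. Weng, X.-Q. Zhao, Spreading speed and traveling waves for a multi-type SIS epidemic model, J. Differential Equations 229 (2006) 270--296.

\bibitem{WZ} J. Wu, X. Zou, Traveling wave fronts of reaction-diffusion systems with delay, J. Dynam. Differential Equations 13 (2001) 651--687.

\end{thebibliography}

\end{document}
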